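\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Sph}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\teta}{\tilde\eta}
\newcommand{\talpha}{\tilde\alpha}
\newcommand{\ol}{\overline}
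\DeclareMathOperator{\area}{Area}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title[Euler numbers of minimal surfaces in $\Sph^4$]{Normal Euler numbers of nonorientable minimal surfaces in the round $4$-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the closed nonorientable surface of genus $\gamma$ can be minimally embedded in $\Sph^4$, by first eigenfunctions and with area below $8\pi$, with any normal Euler number $e$ which satisfies Whitney's congruence and $3|e|\leq 2\gamma+4$.

The slope $2/3$ is optimal: every such surface with area below $8\pi$ satisfies $|e|\leq \frac23\gamma+O(\sqrt{\gamma\log\gamma})$. Among symmetric doublings of an equatorial two-sphere with area below $8\pi$, our range is exact when $\gamma\not\equiv2 \pmod 3$, and misses at most one value of $|e|$ otherwise.

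The general upper bound comes from a monotonicity formula on the product of the surface with itself, which gives an analog for minimal surfaces of the Castelnuovo--Severi inequality.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}
Karpukhin, Kusner, McGrath, and Stern recently proved \cite[Theorem 1.1]{KKMS26} that every closed nonorientable surface embeds minimally in $\Sph^4$, by first eigenfunctions and with area below $8\pi$. This is the nonorientable counterpart of Lawson's theorem in $\Sph^3$ \cite{Lawson}.

A nonorientable surface $M\subset\Sph^4$ has a second basic isotopy invariant besides its genus $\gamma=2-\chi(M)$, namely the Euler number $e=e(M)$ of its normal bundle. By theorems of Whitney and Massey \cite{Massey}, smooth embeddings realize exactly the values
\begin{equation}\label{Ewhitney}
e\equiv 2\gamma \pmod 4,\qquad |e|\leq 2\gamma .
\end{equation}
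This invariant is not considered in \cite{KKMS26}. Here we ask which of its values occur for minimal surfaces. Throughout, surfaces are closed and connected.

\begin{theorem}\label{Texist}
Let $\gamma\geq1$ and $e\in\Z$ satisfy $e\equiv2\gamma\pmod 4$ and
\begin{equation}\label{Erange}
3|e|\leq 2\gamma+4 .
\end{equation}
Then the nonorientable surface of genus $\gamma$ has a minimal embedding in $\Sph^4$ by first eigenfunctions, with area $<8\pi$ and normal Euler number $e$. For a universal constant $c>0$, there are at least
\[
c\,\gamma^{-3}\binom{\gamma+2}{\ell},\qquad \ell=\frac{2\gamma+4-3|e|}{4},
\]
pairwise noncongruent such embeddings, and at least $c\,\gamma^{-3}2^\gamma$ when $e$ is not prescribed.
\end{theorem}

Thus about $\gamma/3$ isotopy classes of each genus contain minimal surfaces. The surfaces come from the $D_2$-equivariant existence theorem of \cite{KKMS26}. What we add is the computation of their Euler numbers and the count; the argument for \cite[Theorem 1.2]{KKMS26} gives $c\,2^{\gamma/3}$ surfaces in total.

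Most of this article is devoted to showing that the range \eqref{Erange} is not an artifact of the construction. To our knowledge, the best previous restriction on $e$ under an area bound is the inequality of Wintgen and Friedrich \cite{Wintgen,Friedrich},
\begin{equation}\label{Ewintgen}
\area(M)\geq 2\pi\,(\chi(M)+|e|),
\end{equation}
which gives $|e|<\gamma+2$ when $\area(M)<8\pi$. We lower the slope from $1$ to $2/3$, with no assumption on symmetry or on the spectrum.

\begin{theorem}\label{Tgeneral}
For each $A>4\pi$ there is a constant $K_A$ such that every embedded nonorientable minimal surface in $\Sph^4$ with genus $\gamma\geq2$ and area at most $A$ satisfies
\[
|e|\leq \frac{A-4\pi}{A-2\pi}\,\gamma+K_A\sqrt{\gamma\log\gamma}.
\]
\end{theorem}

Minimal surfaces with area below $8\pi$ are embedded \cite{LiYau}, so Theorems \ref{Texist} and \ref{Tgeneral} combine as follows.

\begin{corollary}
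The largest normal Euler number of a nonorientable minimal surface in $\Sph^4$ with genus $\gamma$ and area $<8\pi$ is $\frac23\gamma+O(\sqrt{\gamma\log\gamma})$ as $\gamma\to\infty$.
\end{corollary}

The surfaces in Theorem \ref{Texist} are \emph{symmetric doublings} of an equatorial two-sphere (Definition \ref{Ddoub}). So is every nonorientable minimal surface in $\Sph^4$ obtained by eigenvalue optimization on a basic reflection surface; see \cite[Lemma 5.35]{KKMS24} and \cite[Lemma A.2]{KKMS26}. In this class the error term is at most one step.

\begin{theorem}\label{Tdoub}
Let $M\subset\Sph^4$ be a nonorientable minimal symmetric doubling with area $<8\pi$. Then either \eqref{Erange} holds, or $\gamma\equiv2\pmod 3$ and $3|e|=2\gamma+8$.

In particular, if $\gamma\not\equiv2\pmod3$, a pair $(\gamma,e)$ is realized by such a surface if and only if $e\equiv2\gamma\pmod4$ and $3|e|\leq2\gamma+4$.
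\end{theorem}

\begin{remark}
We expect that \eqref{Erange} holds for every minimal surface with area below $8\pi$, but we do not prove this. It follows from \eqref{Ewhitney} and \eqref{Ewintgen} when $\gamma\in\{1,2,3,4,6,7,10\}$. The first undecided pair is $(\gamma,|e|)=(5,6)$, which is also an instance of the second alternative in Theorem \ref{Tdoub}. We know no example of that alternative. We also do not determine which pairs occur when the area is unrestricted.
\end{remark}

The normal Euler number has recently been studied for the Willmore functional as well. Work of Bernstein--Ketover \cite{BK} and Carlotto--Li--Wang \cite{CLW} shows that $e\neq0$ forces Willmore energy at least $6\pi$, and Klein bottles with $e=\pm4$ and energy $8\pi$ were found in \cite{BHM}.

\subsection{A two-point monotonicity formula}
The following Euclidean picture motivates the proof of Theorem \ref{Tgeneral}, but is not used in it. Let $X$ be a complete oriented minimal surface in $\R^4$ with finite total curvature, genus $g$, and density $\Theta$ at infinity. Suppose one component of its Gauss map has degree $N\geq1$, and let $\Gamma$ be the curve of pairs $p\neq q$ at which this component takes equal values. On $\Gamma$, the difference $X(p)-X(q)$ is again a minimal surface. It passes through the origin at the $2g-2+2N$ ramification points, and its density at infinity is at most $2\Theta(N-1)$. Monotonicity then suggests
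\[
g\leq(\Theta-1)(N-1),
\]
which has the form of the Castelnuovo--Severi inequality for algebraic curves. For the orientation cover of a surface of density two, one has $\Theta=4$, $g\approx\gamma$, and $N\approx\gamma-|e|$. This explains the constant $2/3$.

Adding minimal surfaces at points with the same Gauss image is an old idea; see \cite{RT}. Pairs of such points also enter Bi's classification of minimal surfaces in $\R^3$ with density two \cite{Bi}.

In $\Sph^4$ there is no holomorphic Gauss map. The analog of $\Gamma$, defined by parallel transport, is not a complex curve, and may carry negative mass which we cannot control. We therefore replace it by a closed two-form concentrated near it, and apply the monotonicity formula, in the form used by Li--Yau \cite{LiYau}, to this two-form. One error term is cubic in the second fundamental form. It is removed by adding an explicit exact form.

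\subsection{Outline of the paper}
In Section \ref{Sdoub} we compute the Euler number of a symmetric doubling, and in Section \ref{SD2} we deduce Theorem \ref{Texist}. Section \ref{Sframes} recalls the structure equations. Sections \ref{SZ2} and \ref{Sgeneral}, which may be read in either order, prove Theorems \ref{Tdoub} and \ref{Tgeneral}.

\section{Symmetric Doublings}\label{Sdoub}

Write points of $\Sph^4\subset\R^3\times\C$ as $(Z,u)$. Let $\Sph^2=\{u=0\}$, $\tau(Z,u)=(Z,-u)$, and $\pr(Z,u)=Z/|Z|$. The following is \cite[Definition A.1]{KKMS26} for the involution $\tau$.

\begin{definition}\label{Ddoub}
An embedded surface $M\subset\Sph^4\setminus\{Z=0\}$ other than $\Sph^2$ is a \emph{symmetric doubling} if $\tau(M)=M$, the fibers of $\pr|_M$ are the orbits of $\tau$, and $\pr$ is a local diffeomorphism on $M\setminus\Sph^2$. We use the same name for congruent surfaces.
\end{definition}

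The fixed-point set $M\cap\Sph^2$ consists of $F$ isolated points and $C$ circles, called \emph{ovals}. At an isolated fixed-point $p$, the tangent plane is the $u$-plane, so $u$ is a local coordinate on $M$. Let $\epsilon(p)=\pm1$ be the sign of the Jacobian of $\pr$ in this coordinate on a punctured neighborhood of $p$.

\begin{lemma}\label{Leuler}
A symmetric doubling satisfies
\begin{enumerate}[label=\emph{(\roman*)}]
\item $F+2C=4-\chi(M)$;
\item $e(M)=2\sum_p\epsilon(p)$ for a suitable orientation of $\Sph^4$, the sum being over the isolated fixed-points. In particular, $|e|\leq2F$.
\end{enumerate}
\end{lemma}
\begin{proof}
The quotient $M/\tau$ embeds in $\Sph^2$ and has $C$ boundary circles. Hence $\chi(M)=2(2-C)-F$, which is (i).

For (ii), consider the Killing field $Y=(0,iu)$. It is tangent to the fibers of $\pr$, so its normal part $Y^\perp$ has no zeros on $M\setminus\Sph^2$. At a point of an oval, $M$ is tangent to a vector of $T\Sph^2$ and to a unit vector $(0,u_0)$. At small signed distance $t$ from this point in the direction $(0,u_0)$, we have $Y^\perp=t\,(0,iu_0)+O(t^2)$. Thus the field of normal lines $\R Y^\perp$ extends continuously across the ovals, and $e(M)$ is the sum of its indices at the isolated fixed-points.

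Near such a point $p$, write $M$ as $u\mapsto(\sqrt{1-|u|^2}\,f(u),u)$, where $f=\pr$ is even. Modulo $TM$, the field $Y$ is a negative multiple of $(df(iu),0)$. Its index is therefore the rotation number of the curve $\phi\mapsto f(\delta e^{i\phi})$ for small $\delta$. By Definition \ref{Ddoub}, this curve is immersed and runs twice around a simple closed curve, positively if and only if $\epsilon(p)=1$. The index is thus $2\epsilon(p)$.
\end{proof}

\section{Existence with $D_2$-symmetry}\label{SD2}

An \emph{admissible word} of length $k$ is a sequence of $k$ letters from $\{1,2,3\}=\Z/3$ in which each letter appears and cyclically adjacent letters differ. Use it to label the edges of a $k$-gon $\Omega$. Let $D_2=\{1,\rho_1,\rho_2,\rho_3\}$ be the Klein four-group, and glue the copies $\{g\}\times\Omega$ and $\{g\rho_i\}\times\Omega$, $g\in D_2$, along the edges labeled $i$. The result is a nonorientable surface $M$ with a $D_2$-action and $\chi(M)=4-k$. We use the following result.

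\begin{theorem}[{\cite[Theorem 5.6, Remark 5.7, Lemma A.2]{KKMS26}}]\label{TKKMS}
For each admissible word, $M$ has an equivariant minimal embedding in $\Sph^4$ by first eigenfunctions, with area $<8\pi$. Here $\rho_i$ acts on $\R^5$ by changing the signs of the two coordinates $x_j$ with $j\in\{1,2,3\}\setminus\{i\}$. The image is a symmetric doubling with $\tau=\rho_3$ and $u=x_1+ix_2$.
\end{theorem}

Going around $\Omega$, the label changes by $+1$ or $-1$ at each vertex.

\begin{proposition}\label{Pword}
If the label changes by $-1$ at exactly $\ell$ vertices, then $|e(M)|=\frac23|k-2\ell|$.
\end{proposition}
\begin{proof}
The function $x_1$ vanishes on the edges labeled $2$ and $3$, and these separate $\Omega\cup\rho_1\Omega$ from its image under $\rho_2$. If $x_1$ changed sign on $\Omega$, it would have at least four nodal domains, contrary to Courant's theorem. The same applies to $x_2$, so we may assume $x_1,x_2\geq0$ on $\Omega$.

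The map $\pr$ is a local diffeomorphism on the interior of $\Omega$, and we orient $\Omega$ so that it preserves orientation. The isolated fixed-points of $\rho_3$ are the vertices joining edges labeled $1$ and $2$. Near each of them, $\Omega$ is the first quadrant in the coordinate $u$, with the label $1$ on the $x_1$-axis and the label $2$ on the $x_2$-axis. Hence $\epsilon(p)=1$ if the oriented boundary passes from $2$ to $1$ at $p$, and $\epsilon(p)=-1$ otherwise.

Up to sign, $\sum\epsilon(p)$ is therefore the number of times the word winds around $\Z/3$, which is $(k-2\ell)/3$. Now apply Lemma \ref{Leuler}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Texist}]
Let $k=\gamma+2$. The hypotheses imply that $\ell$ is a nonnegative integer and that $k-2\ell=3|e|/2$ is divisible by $3$. So there are $3\binom k\ell$ words with exactly $\ell$ steps $-1$ and $k-\ell$ steps $+1$. A letter can be missing only if $\ell=k/2\geq2$, and then only in six words. Hence at least $\binom k\ell$ of these words are admissible. By Theorem \ref{TKKMS} and Proposition \ref{Pword}, each gives a surface with Euler number $\pm e$, and an ambient reflection corrects the sign.

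For the count we may assume $\gamma\geq3$. The isometry group $G$ of such a surface acts faithfully by holomorphic maps on the orientation cover, which has genus $\gamma-1$. Hurwitz's theorem gives $|G|\leq84(\gamma-2)$. A word is determined by the pair $(\rho_1,\rho_2)\in G\times G$, together with a first edge and a direction on the boundary of $M/D_2$. Thus each congruence class arises from at most $2k|G|^2=O(\gamma^3)$ words, which proves the first bound. The second follows in the same way, since there are $2^k+O(1)$ admissible words.
\end{proof}

\section{Preliminaries on Twistor Frames}\label{Sframes}

The material in this section is standard; see \cite{Bryant,ES,BFLPP}. Give $\C^4$ a Hermitian product, linear in the first variable, and an antilinear isometry $j$ with $j^2=-1$. Identify $\Sph^4=\mathbb{H}P^1$ with the space of $j$-invariant complex two-planes. If the planes $E,\tilde E$ correspond to $X,\tilde X\in\Sph^4\subset\R^5$, then for every unit vector in $E$,
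\begin{equation}\label{Edist}
\text{the component orthogonal to $\tilde E$ has length }\tfrac12|X-\tilde X| .
\end{equation}

Let $M\subset\Sph^4$ be a nonorientable minimal surface, $\Sigma$ its orientation cover, $\sigma$ the deck transformation, and $X:\Sigma\to\Sph^4$ the associated conformal immersion. Locally there are unitary frames $e_0$, $e_1=je_0$ of $E$ and $e_2$, $e_3=je_2$ of $E^\perp$ such that
\begin{equation}\label{Eframe}
\begin{aligned}
De_0&=\alpha e_1-\bar\eta e_3, &\qquad De_1&=\eta e_2-\bar\alpha e_0,\\
De_2&=\alpha' e_3-\bar\eta e_1, & De_3&=\eta e_0-\bar\alpha' e_2,
\end{aligned}
\end{equation}
where $De_i=de_i-\omega_ie_i$ and $\omega_i=\la de_i,e_i\ra$. The form $\eta$ has type $(1,0)$, and the induced metric is $4|\eta|^2$. The forms $\alpha,\alpha'$ are the two halves of the second fundamental form, and minimality means that they have type $(1,0)$.

The lines $L_i=\C e_i$ depend only on the oriented tangent plane, and reversing its orientation exchanges $L_0$ and $L_1$. We write $D$ also for the induced covariant exterior derivative on products of the bundles $L_i$. Differentiating \eqref{Eframe} gives
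\begin{equation}\label{Ecurv}
D\eta=D\alpha=0,\qquad d\omega_0=\eta\wedge\bar\eta-\alpha\wedge\bar\alpha,\qquad d\omega_2=\eta\wedge\bar\eta-\alpha'\wedge\bar\alpha'.
\end{equation}
For a complex one-form $\phi$, set $[\phi]=\frac{i}{2\pi}\phi\wedge\bar\phi$, and define
\[
\Theta=\int_\Sigma[\eta]=\frac{\area(M)}{2\pi},\qquad N=\int_\Sigma[\alpha]\geq0 .
\]
By \eqref{Ecurv}, $\deg L_0=\Theta-N$. The tangent bundle is $\Hom(L_1,L_2)=L_0L_2$, and the normal bundle is $\Hom(L_1,L_3)=L_0L_2^{-1}$ up to orientation. Hence $\deg L_0=\chi(M)\pm e(M)$. The antipodal map exchanges $L_0$ and $L_2$, so after replacing $M$ by $-M$ if needed, we may and will assume
\begin{equation}\label{EN}
N=\Theta-\chi(M)-|e| .
\end{equation}
This proves \eqref{Ewintgen}. Finally, $\alpha$ is a section of $T^*\Sigma\otimes L_0^{-2}$, a bundle of degree
\begin{equation}\label{En}
n=2(\gamma-2)+2(N-\Theta).
\end{equation}

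\section{The Upper Bound for Doublings}\label{SZ2}

\begin{proposition}\label{PF}
A nonorientable minimal symmetric doubling satisfies $F\leq N+\Theta$.
\end{proposition}
\begin{proof}
The half-turn $\tau$ lifts to a unitary map $T$ of $\C^4$ with $Tj=jT$ and $T^2=-1$. In particular $T$ is skew-Hermitian, and
\[
\big(\la Te_a,e_b\ra\big)_{a,b}=
\begin{pmatrix}
i\mu&t&\bar w&z\\ -\bar t&-i\mu&-\bar z&w\\ -w&z&i\mu'&t'\\ -\bar z&-\bar w&-\bar t'&-i\mu'
\end{pmatrix}
\]
with $\mu,\mu'$ real. Set
\[
R=|z|^2+|w|^2,\qquad S=|t|^2+2R=2-2\mu^2-|t|^2,\qquad m=2i\mu z+tw .
\]
By \eqref{Edist}, $R=|u|^2$. On an oval, $\tau$ reverses the orientation of the tangent plane, so $TL_0=L_1$ and $S=1$. At an isolated fixed-point, $TL_0=L_0$ and $S=0$. Thus $S$ is a smooth function on $\Sigma$ with exactly $2F$ zeros. They are nondegenerate minima, since $S\geq2|u|^2$.

Orthogonality of the first row to the last two gives
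\[
i(\mu+\mu')\bar w=t\bar z+z\bar t',\qquad i(\mu'-\mu)z=tw+\bar wt'.
\]
Eliminating $t'$ yields $(\mu+\mu')R=2\mu|z|^2+2\im(tw\bar z)$, and therefore
\begin{equation}\label{Emu}
2R\mu(\mu+\mu')=|m|^2-|tw|^2 .
\end{equation}

In this proof, identify $\alpha$ with its coefficient with respect to $\eta$. Let $\partial,\bar\partial$ denote the coefficients of $\eta,\bar\eta$ in $D$, so that $\Delta=\bar\partial\partial$ is the Laplacian on functions. By \eqref{Eframe} and \eqref{Ecurv},
\begin{gather*}
\partial\mu=i(\alpha\bar t+z),\qquad \partial t=-2i\mu\alpha,\qquad\bar\partial t=2\bar w,\\
\bar\partial z=i(\mu+\mu'),\qquad\bar\partial w=-z\bar\alpha-\bar t,\qquad\bar\partial\alpha=0 .
\end{gather*}
Consequently $\partial S=-2(i\mu\alpha\bar t+m)$ and
\[
\Delta S=(4\mu^2-2|t|^2)|\alpha|^2-4\re(\alpha\bar t\bar z)+4\mu(\mu+\mu')-4R+2|t|^2 .
\]
Where $R>0$, these formulas and \eqref{Emu} give
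\begin{multline*}
S^2\big(\Delta\log S+2|\alpha|^2+2\big)=4R(S+2\mu^2)|\alpha|^2-4\re\big(i\alpha\bar t\,\ol{(iSz+2\mu m)}\big)\\
+\frac{2|t|^2}{R}\big(|m|^2-S|w|^2+2SR\big).
\end{multline*}
Complete the square in $\alpha$, and use the Cauchy--Schwarz inequality
\[
|iSz+2\mu m|^2\leq(S+2\mu^2)(S|z|^2+2|m|^2).
\]
This bounds the right-hand side below by $|t|^2S\,(4R-2|w|^2-|z|^2)/R\geq0$. By continuity,
\[
\Delta\log S+2|\alpha|^2+2\geq0\quad\text{wherever }S>0 .
\]
Integrate this against $[\eta]=dA/4\pi$ outside small disks about the zeros of $S$. The flux of $\nabla\log S$ out of each disk tends to $4\pi$, so $-2F+2N+2\Theta\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tdoub}]
By Proposition \ref{PF}, \eqref{EN}, and Lemma \ref{Leuler}(i),
\[
|e|\leq2\Theta-\chi(M)-F=2\Theta-4+2C<2C+4 .
\]
Since $e$ is even, $|e|\leq2C+2$. Adding twice this inequality to $|e|\leq 2F$ gives
\[
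3|e|\leq2(F+2C)+4=2\gamma+8 .
\]
By \eqref{Ewhitney}, $2\gamma+4-3|e|$ is divisible by $4$. So either \eqref{Erange} holds or $3|e|=2\gamma+8$, and the latter forces $\gamma\equiv2\pmod3$. The last assertion now follows from Theorem \ref{Texist}, whose surfaces are symmetric doublings.
\end{proof}

\section{The Upper Bound without Symmetry}\label{Sgeneral}

In this section $M$ is embedded, nonorientable, and minimal, with area at most $A$. The constants implicit in $\lesssim$ and $O(\cdot)$ depend only on $A$. We prove the following, with $n$ as in \eqref{En}.

\begin{proposition}\label{PCS}
For $0<r\leq1/8$,
\[
n\leq2\Theta N+O\big(r^2N+r^{-2}\log(1/r)\big).
\]
\end{proposition}

\subsection{Two-point functions}
We work on $\Sigma\times\Sigma$. Write $e_i,\eta,\alpha$ for the data of Section \ref{Sframes} at the first point $p$, and $f_i,\teta,\talpha,\talpha'$ for the data at the second point $q$. Forms are measured in the norm for which $\eta,\teta$ are orthonormal, and $dV=[\eta]\wedge[\teta]$. For a $(1,0)$-form $\phi$, write $\phi=\phi_1\eta+\phi_2\teta$. For a real function $f$, let $d^cf=\frac1{2\pi}\im\partial f$.

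Let $\Pi$ be the orthogonal projection onto $E_q^\perp$, and decompose
\[
e_1=\bar xf_0+vf_1+y,\qquad y=\Pi e_1=y_2f_2+y_3f_3 .
\]
By \eqref{Edist}, $s:=|y|=\frac12|X(p)-X(q)|$. Since $M$ is embedded, $s$ vanishes only on the diagonal and on the antidiagonal $\{p=\sigma q\}$. On the latter, $|x|=1$. The coefficient $x$ is a section of $L_0^{-1}\boxtimes L_0^{-1}$, whose Chern form is
\[
\Fc=[\alpha]-[\eta]+[\talpha]-[\teta].
\]
The zero set of $x$ is the analog of the curve $\Gamma$ in the introduction.

Set $Dy=\Pi\,dy-\omega_1y$. From \eqref{Eframe},
\begin{align}
Dx&=-v\alpha+\bar v\talpha+\la f_0,e_2\ra\bar\eta-\bar y_3\ol{\teta},\label{EDx}\\
Dy&=(\eta\,\Pi e_2-v\teta f_2)+\bar\alpha\,jy+\bar x\,\ol{\teta}f_3.\label{EDy}
\end{align}
Where $s>0$, put $\xi=x/s$ and $\hat y=y/s$, and define one-forms $\nu,\kappa$ by $Dy=\nu y+\kappa\,jy$. Then $\re\nu=d\log s$, and \eqref{EDy} gives
\[
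\nu=\nu'+\nu'',\qquad\kappa=\beta+\bar\alpha+\bar\zeta,
\]
where $\nu',\beta,\zeta$ have type $(1,0)$ and
\begin{equation}\label{Eforms}
\begin{aligned}
\nu'&=s^{-2}\big(\la e_2,y\ra\eta-v\bar y_2\teta\big),&\qquad\nu''&=\bar\xi\,\ol{\hat y_3}\,\ol{\teta},\\
\beta&=s^{-2}\big(\la e_2,jy\ra\eta+vy_3\teta\big),&\bar\zeta&=\bar\xi\,\hat y_2\,\ol{\teta}.
\end{aligned}
\end{equation}
Let $a_1=|\alpha|$, $a_2=|\talpha|$, and $b_i=|\beta_i|$, and define the real one-form
\[
\vartheta=\tfrac1{2\pi}\im\nu=d^c\log s^2+\tfrac1\pi\im\nu''.
\]

\begin{lemma}\label{Ltheta}
The following hold.
\begin{enumerate}[label=\emph{(\roman*)}]
\item $d\vartheta=[\kappa]+[\alpha]-[\eta]-h[\teta]$, where $h=|\hat y_2|^2-|\hat y_3|^2$.
\item On each slice $\Sigma\times\{q\}$, one has $d\vartheta=(b_1^2-1)[\eta]$ and $\int b_1^2[\eta]=\Theta-2$.
\item $b_2(p,q)\leq b_1(q,p)+|\xi|$.
\end{enumerate}
\end{lemma}
\begin{proof}
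We have $D\hat y=i\im\nu\,\hat y+\kappa\,j\hat y$, so
\[
\la D^2\hat y,\hat y\ra=i\,d\im\nu+\kappa\wedge\bar\kappa .
\]
By \eqref{Eframe} and \eqref{Ecurv}, the curvature of $E_q^\perp$ multiplies $f_2$ by $\teta\wedge\ol\teta$ and $f_3$ by $-\teta\wedge\ol\teta$. So the left-hand side also equals $h\,\teta\wedge\ol\teta+d\omega_0$, which gives (i).

On $\Sigma\times\{q\}$ we have $\kappa=\beta_1\eta+\bar\alpha$, and the formula for $d\vartheta$ follows. There $\vartheta=d^c\log s^2$ has flux $1$ around each of $q$ and $\sigma q$, so Stokes' theorem completes (ii).

Finally, $s^2b_1=|\la\Pi e_2,\Pi e_0\ra|$. Exchanging $p$ and $q$, and using $f_2\perp f_0$,
\[
s^2b_1(q,p)=\big|\la f_2,e_0\ra\la e_0,f_0\ra+\la f_2,e_1\ra\la e_1,f_0\ra\big|=|y_3\bar v+\bar y_2\bar x| .
\]
Since $s^2b_2=|vy_3|$, this proves (iii).
\end{proof}

\subsection{A closed form concentrated near $\{x=0\}$}
Consider the unitary connection $\nabla=D-i\im\nu$, whose Chern form is $\Fc+d\vartheta$. Then $\nabla\xi=(Dx-x\nu)/s$. Its $(1,0)$ and $(0,1)$ parts are
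\begin{equation}\label{Enabla}
\nabla'\xi=\frac{-v\alpha+\bar v\talpha}{s}-\xi\nu',\qquad
\nabla''\xi=\frac{\la f_0,e_2\ra\bar\eta-\bar y_3\ol\teta}{s}-\xi\nu''.
\end{equation}
Fix $0<r\leq1/8$, and set
\[
\psi=\big(1-|\xi|^2/r^2\big)_+^3,\qquad\rho=3r^{-2}\big(1-|\xi|^2/r^2\big)_+^2 ,
\]
so that $d\psi=-\rho\,d|\xi|^2$. Define
\[
\Xi=\rho\,[\nabla\xi]+\psi\,(\Fc+d\vartheta),\qquad
\Psi=\frac1{2\pi^2}\re\big(\hat y_2\,\alpha\wedge\ol\teta\wedge\ol{\nabla\xi}\big).
\]
Both forms are independent of the choice of frames. The form $\Xi$ is a Thom form pulled back by $\xi$, and $\Psi$ will serve to cancel a cubic error term. Both $\Xi$ and $\psi\Psi$ vanish near the antidiagonal.

\begin{lemma}\label{Lpot}
Off the diagonal, $\Xi=\Fc+d\Bc$, where
\[
\Bc=\psi\vartheta+\frac{1-\psi}{2\pi}\im\frac{Dx}{x}=\vartheta+\frac{1-\psi}{2\pi}\im\frac{\nabla\xi}{\xi}.
\]
In particular, $\Xi$ is closed. On $\{s\geq r\}$ one has $\Bc=d^cV+\Ec$, with $|V|\lesssim\log(1/r)$ and $|\Ec|\lesssim1/r$.
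\end{lemma}
\begin{proof}
The form $\Bc$ is $C^2$ across $\{x=0\}$, since $1-\psi$ is divisible by $|\xi|^2$ there. The formula for $\Xi$ follows from
\[
d\Big(\frac1{2\pi}\im\frac{Dx}x\Big)=-\Fc,\qquad d|\xi|^2\wedge\frac1{2\pi}\im\frac{\nabla\xi}\xi=[\nabla\xi].
\]
Next, let
\[
V=\log s^2+\int_0^{|\xi|^2}\frac{1-(1-t/r^2)_+^3}{t}\,dt .
\]
On $\{s\geq r\}$ we have $|\xi|\leq1/r$, so $|V|\lesssim\log(1/r)$. Moreover,
\[
d^cV=\psi\,d^c\log s^2+(1-\psi)\,d^c\log|x|^2 .
\]
If $D''x$ is the $(0,1)$ part of $Dx$, it follows that
\[
\Ec=\frac1\pi\im\Big(\psi\nu''+(1-\psi)\frac{D''x}x\Big).
\]
The bound on $\Ec$ holds because $\psi|\nu''|\leq r$, $|D''x|\leq2s$, and $(1-\psi)/|\xi|\lesssim1/r$.
\end{proof}

Blow up the diagonal by using polar coordinates $p=q+\varrho e^{i\phi}$ in holomorphic charts. The new boundary $P=\{\varrho=0\}$ is a circle bundle over $\Sigma$, which we orient as the boundary of a tube about the diagonal.

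\begin{lemma}\label{Ldiag}
The forms $\vartheta,\Xi,\psi\Psi$ extend to $C^1$ forms on the blow-up, and
\[
\int_P(\vartheta\wedge\Xi+\psi\Psi)=n .
\]
Moreover, on each slice $\Sigma\times\{q\}$ or $\{p\}\times\Sigma$, the flux of $\Bc$ around the diagonal point tends to $1$.
\end{lemma}
\begin{proof}
Constants in this proof may depend on $M$ and $r$. Let $\eta_0,\alpha_0$ be the coefficients of $\eta,\alpha$ in the chart. By \eqref{EDx} and \eqref{EDy},
\[
x=-\alpha_0(p-q)+O(\varrho^2),\qquad y_2=\eta_0(p-q)+O(\varrho^2),\qquad y_3=O(\varrho^2).
\]
Hence $\xi$, $\hat y$, and $i\im\nu=\la D\hat y,\hat y\ra$ are smooth in polar coordinates, and the forms extend.

On $P$ we have $\hat y=\hat y_2f_2$, where $\hat y_2=e^{i\phi}\eta_0/|\eta_0|$. Restricted to $P$, therefore,
\[
i\im\nu=\frac{D\hat y_2}{\hat y_2},\qquad\xi=-\hat y_2\,\frac\alpha\eta,\qquad\nabla\xi=-\hat y_2\,D\Big(\frac\alpha\eta\Big).
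\]
So $\vartheta$ has integral $1$ on each fiber of $P$. Division by $\hat y_2$ identifies $(\xi,\nabla)$ on $P$ with the pullback of the section $-\alpha/\eta$ of $T^*\Sigma\otimes L_0^{-2}$, with its connection $D$. It follows that $\Xi|_P$ is the pullback of a form on $\Sigma$ which, as in Lemma \ref{Lpot}, differs from the Chern form of this bundle by an exact form. Its integral is $n$. The form $\Psi|_P$ is the pullback of a three-form on $\Sigma$, so it vanishes.

Finally, the $d\phi$-coefficient of $\nabla\xi$ vanishes on $P$, so $\nabla\xi$ is bounded near the diagonal. Then $\Bc-\vartheta$ is bounded as well, which gives the last statement.
\end{proof}

\subsection{Error estimates}
Let $g_i=\sqrt\rho\,|(\nabla'\xi)_i|$, and write $a=a_1+a_2$, $b=b_1+b_2$, $g=g_1+g_2$. All error terms will be bounded by the function $\Qc$ on the set $\Uc$, where
\[
\Qc=a^2+g^2+r^{-2}(1+b^2),\qquad\Uc=\{0<s\leq2r,\ |\xi|\leq r\}.
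\]
On $\{|\xi|\leq r\}$, the definitions, \eqref{Eforms}, and \eqref{Enabla} give
\begin{equation}\label{Ebounds}
\begin{gathered}
b_i,\ |\nu'_i|\leq1/s,\qquad|\zeta|,\ |\nu''|\leq r,\qquad|\nabla''\xi|\leq2,\\
\rho\leq3r^{-2},\qquad\psi\leq\min\{1,\ \rho,\ r\sqrt\rho\}.
\end{gathered}
\end{equation}
On $\Uc$ we also have $|v|\geq1/2$, so \eqref{Enabla} implies $\sqrt\rho\,a\lesssim sg+1$. Since $sb\leq2$, we obtain
\begin{equation}\label{Eab}
\sqrt\rho\,ab\lesssim g+b\quad\text{on }\Uc .
\end{equation}

The next lemma is the two-point monotonicity formula.

\begin{lemma}\label{Lpoint}
On $\Uc$, one has $d(\vartheta\wedge\Xi+\psi\Psi)\geq-O(\Qc)\,dV$.
\end{lemma}
\begin{proof}
Since $\Xi$ is closed, the left-hand side equals
\begin{equation}\label{Esplit}
\psi\,d\vartheta\wedge(\Fc+d\vartheta)+d\vartheta\wedge\rho[\nabla\xi]+d(\psi\Psi).
\end{equation}

\emph{Step 1: the first term.} Up to bounded multiples of $[\eta]$ and $[\teta]$, its two factors are $[\kappa]+[\alpha]$ and $[\kappa]+2[\alpha]+[\talpha]$. We have $[\kappa]\wedge[\kappa]=0$ and
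\[
[\kappa]\wedge[\eta]=(b_2^2-|\zeta|^2)\,dV,\qquad[\kappa]\wedge[\teta]=(b_1^2-a_1^2)\,dV .
\]
The two terms $\pm a_1^2a_2^2$ in the product cancel, leaving
\[
d\vartheta\wedge(\Fc+d\vartheta)=\big(3a_1^2b_2^2+a_2^2b_1^2+O(1+a^2+b^2)\big)dV\geq-O(\Qc)\,dV .
\]

\emph{Step 2: the second term.} Expanding $[\kappa]$ in Lemma \ref{Ltheta}(i) gives
\[
d\vartheta=[\beta]+\Tc+\Cc+\Rc,
\]
where $\Rc=-[\zeta]-[\eta]-h[\teta]$ is bounded and
\[
\Tc=2\re\Big(\frac i{2\pi}\beta\wedge(\alpha+\zeta)\Big),\qquad\Cc=-2\re\Big(\frac i{2\pi}\alpha\wedge\bar\zeta\Big).
\]
The $(1,1)$ part of $[\nabla\xi]$ is $[\nabla'\xi]+[\nabla''\xi]$, and $[\beta]\wedge[\nabla'\xi]\geq0$. Hence, by \eqref{Ebounds},
\[
[\beta]\wedge\rho[\nabla\xi]\geq-O(r^{-2}b^2)\,dV,\qquad|\Rc\wedge\rho[\nabla\xi]|\lesssim g^2+r^{-2}.
\]
The form $\Tc$ pairs only with the $(2,0)$ and $(0,2)$ parts of $\rho[\nabla\xi]$, which have size $O(\sqrt\rho\,g)$. By \eqref{Eab},
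\[
|\Tc\wedge\rho[\nabla\xi]|\lesssim\sqrt\rho\,(ab+rb)\,g\lesssim(g+b)g\lesssim\Qc .
\]

\emph{Step 3: the cubic term.} It remains to estimate $\Cc\wedge\rho[\nabla\xi]+d(\psi\Psi)$. We have
\[
\bar\zeta=\bar\xi\,\hat y_2\ol\teta,\qquad\rho\,\bar\xi\,\nabla\xi\wedge\ol{\nabla\xi}=-d\psi\wedge\ol{\nabla\xi}.
\]
Therefore $\Cc\wedge\rho[\nabla\xi]=-d\psi\wedge\Psi$, and the sum in question is $\psi\,d\Psi$. To compute it, use $D\alpha=D\teta=0$ together with
\begin{align*}
D\hat y_2&=i\im\nu\;\hat y_2-\ol{\hat y_3}\,\kappa+\hat y_3\,\ol{\talpha'},\\
D\ol{\nabla\xi}&=-i\im\nu\wedge\ol{\nabla\xi}+2\pi i\,\bar\xi\,(\Fc+d\vartheta).
\end{align*}
The terms containing $\im\nu$ cancel, and $\ol{\talpha'}\wedge\ol\teta=0$. Thus
\[
2\pi^2d\Psi=\re\Big(-\ol{\hat y_3}\,\kappa\wedge\alpha\wedge\ol\teta\wedge\ol{\nabla\xi}+2\pi i\,\bar\xi\,\hat y_2\,\alpha\wedge\ol\teta\wedge(\Fc+d\vartheta)\Big).
\]
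In the first summand, $\kappa\wedge\alpha\wedge\ol\teta=(\beta_2\teta+\bar\alpha)\wedge\alpha\wedge\ol\teta$. The part containing $\beta_2$ pairs with $\ol{\nabla'\xi}$, and the part containing $\bar\alpha$ pairs with $\ol{\nabla''\xi}$. In the second summand, only the $\teta\wedge\bar\eta$ component of $\Fc+d\vartheta$ contributes, and this is $O(b^2+a)$. By \eqref{Ebounds} and \eqref{Eab},
\[
\psi|d\Psi|\lesssim\psi\big(ab|\nabla'\xi|+ab^2+a^2\big)\lesssim\sqrt\rho\,ab\,(g+b)+a^2\lesssim\Qc .
\]
This bounds all of \eqref{Esplit}.
\end{proof}

Fix a smooth nonincreasing function $\varphi$ which equals $1$ on $[0,1]$ and $0$ on $[4,\infty)$, and let $\varphi_t=\varphi(s^2/t^2)$. Since $s^2=\frac12(1-X(p)\cdot X(q))$ and $\Delta X=-2X$, we have $|d(s^2)|\lesssim s$ and $|dd^c(s^2)|\lesssim1$. So on $\{t\leq s\leq2t\}$,
\begin{equation}\label{Ecut}
|d\varphi_t|+|d\log s^2|\lesssim t^{-1},\qquad|dd^c\varphi_t|+|dd^c\log s^2|\lesssim t^{-2}.
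\end{equation}
The usual monotonicity formula also gives, for each $q$,
\begin{equation}\label{Earea}
\int_{\{p\,:\,s\leq t\}}[\eta]\lesssim t^2 .
\end{equation}

\begin{lemma}\label{Lint}
One has $\int_\Uc\Qc\,dV\lesssim r^2N+r^{-2}$.
\end{lemma}
\begin{proof}
By \eqref{Earea} and Fubini's theorem, $\int_{\{s\leq4r\}}a^2\,dV\lesssim r^2N$. By Lemma \ref{Ltheta}(ii) and (iii), $\int_\Uc(1+b^2)\,dV\lesssim1$. It remains to treat $g$.

On a slice $\Sigma\times\{q\}$, Lemma \ref{Ltheta}(i) and \eqref{Ebounds} give
\[
\Xi\geq\big(g_1^2-O(r^{-2})\big)[\eta].
\]
On this slice, Lemmas \ref{Lpot} and \ref{Ldiag} and Stokes' theorem yield
\begin{align*}
\int\varphi_{2r}\,\Xi&=\int\varphi_{2r}\,\Fc-1+\int V\,dd^c\varphi_{2r}-\int d\varphi_{2r}\wedge\Ec\\
&\leq\int\varphi_{2r}[\alpha]+O(\log(1/r)),
\end{align*}
where we used \eqref{Ecut} and \eqref{Earea}. Integrating in $q$ gives
\[
\int_\Uc g_1^2\,dV\lesssim r^2N+\log(1/r).
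\]
The same argument on the slices $\{p\}\times\Sigma$ bounds $g_2$.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Proposition \ref{PCS}]
Apply Stokes' theorem to $\varphi_r(\vartheta\wedge\Xi+\psi\Psi)$ on the blow-up, whose boundary is $-P$. By Lemmas \ref{Ldiag} and \ref{Lpoint},
\[
n\leq-\int d\varphi_r\wedge(\vartheta\wedge\Xi+\psi\Psi)+O\Big(\int_\Uc\Qc\,dV\Big).
\]
On $\Uc$, \eqref{Ebounds} and \eqref{Ecut} give
\[
|d\varphi_r|\,|\nu''|\,|\Xi|\lesssim|\Xi|\lesssim\Qc,\qquad|d\varphi_r|\,\psi|\Psi|\lesssim a(g+r^{-1})\lesssim\Qc .
\]
We may therefore replace $\vartheta$ by $d^c\log s^2$ and discard $\Psi$. With
\[
\Upsilon=-d\varphi_r\wedge d^c\log s^2,
\]
Lemma \ref{Lint} then shows that
\begin{equation}\label{Eflux}
n\leq\int\Upsilon\wedge\Xi+O(r^2N+r^{-2}).
\end{equation}

The form $\Upsilon$ is a nonnegative $(1,1)$-form, symmetric in $p$ and $q$. It is supported in $\{r\leq s\leq2r\}$, a set of volume $O(r^2)$. Since
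\[
d\Upsilon=d\varphi_r\wedge dd^c\log s^2,\qquad dd^c\Upsilon=dd^c\varphi_r\wedge dd^c\log s^2,
\]
\eqref{Ecut} gives $|d\Upsilon|\lesssim r^{-3}$ and $|dd^c\Upsilon|\lesssim r^{-4}$. By Lemma \ref{Lpot} and integration by parts,
\begin{equation}\label{Eparts}
\int\Upsilon\wedge(\Xi-\Fc)=\int V\,dd^c\Upsilon-\int d\Upsilon\wedge\Ec=O\big(r^{-2}\log(1/r)\big).
\end{equation}

Finally, let $m(q)\geq0$ be the integral of $\Upsilon$ over $\Sigma\times\{q\}$. By Stokes' theorem and Lemma \ref{Ltheta}(ii),
\[
m(q)=2+\int\varphi_r\,(b_1^2-1)[\eta]\leq\Theta .
\]
By the symmetry of $\Upsilon$,
\[
\int\Upsilon\wedge\Fc=2\int_\Sigma m\,([\alpha]-[\eta])\leq2\Theta N .
\]
Together with \eqref{Eflux} and \eqref{Eparts}, this proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tgeneral}]
By \eqref{EN}, $0\leq N\leq\gamma-|e|+O(1)$. Apply Proposition \ref{PCS} with $r=\frac18(\gamma^{-1}\log\gamma)^{1/4}$. Using \eqref{En} and $\Theta\leq A/2\pi$, we obtain
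\[
\gamma\leq(\Theta-1)N+O\big(\sqrt{\gamma\log\gamma}\big)\leq\Big(\frac A{2\pi}-1\Big)(\gamma-|e|)+O\big(\sqrt{\gamma\log\gamma}\big).
\]
Solving for $|e|$ gives the theorem.
\end{proof}

\end{document}
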